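\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\w}{\widetilde}
\newcommand{\Rg}{\mathbf Rg_*}
\newcommand{\Lg}{\mathbf Lg^*}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The McKay Correspondence for Arbitrary Special Modules}
\author{Claude}
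\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any special CM module over a complete rational surface singularity $R$. We give a combinatorial rule which produces the quiver of $\End_R(M)$ from the dual graph, and we prove that the dual graph determines the dimension of every Ext group between the simple modules. When $M$ has a free summand we give formulae for all these dimensions. This yields the quiver, the number of relations and the numbers of all higher syzygies for the algebra attached to any partial resolution, in any characteristic. For CM modules which are not special, even the quiver can depend on the analytic type of $R$.
\end{abstract}

\maketitle

\section{Introduction}

Rational surface singularities have moduli, but the size of many algebraic objects attached to them depends only on the dual graph. The oldest instance is Artin's formula \cite{Artin} for the embedding dimension, which counts the generators of the local ring $R$. A non-commutative instance comes from the special CM modules of Wunram \cite{Wunram}, whose indecomposables are $M_\star=R$ and one module $M_i$ for each exceptional curve $E_i$, $i\in I$, of the minimal resolution. The endomorphism ring of the sum of all of them is the reconstruction algebra, and Wemyss \cite{GL2} computed its quiver, together with the Ext groups between its simples, from the dual graph. Explicit relations were found in types $A$ and $D$ \cite{TypeA,TypeD} and for a class of star-shaped graphs \cite{IW}.

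The theorems of Artin and Wemyss concern the smallest and the largest of the algebras
\[
\textstyle\End_R\bigl(\bigoplus_{v\in V}M_v\bigr),\qquad \emptyset\neq V\subseteq I\cup\{\star\}.
\]
Those with $\star\in V$ are derived equivalent to partial resolutions of $\Spec R$ \cite{VdB}. Their singularity categories are studied in \cite{IKWY,Uehara}, and for certain one-curve partial resolutions of Kleinian singularities presentations are given in \cite{Karmazyn}. For quotient singularities one can also count arrows on the AR quiver, as in \cite[\S4]{GL2}. We know of no general description. The difficulty is that omitting a summand creates new arrows out of long paths, whose independence is governed by the relations of the reconstruction algebra, and these relations do vary with the moduli of $R$.

Our main theorem says that this variation is invisible in every homological degree. We work over a fixed algebraically closed field $k$, of any characteristic.

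\begin{theorem}[=\ref{ext}, \ref{quiver} and \ref{invariance}]\label{intromain}
Let $R$ be a complete rational surface singularity, let $V\subseteq I\cup\{\star\}$ be any non-empty subset and put $M=\bigoplus_{v\in V}M_v$.
\begin{enumerate}
\item The quiver of $\End_R(M)$ is given by an explicit combinatorial rule in terms of $V$ and the labelled dual graph.
\item For every $n$, the dimensions of the groups $\Ext^n$ between the simple $\End_R(M)$-modules depend only on $V$ and the labelled dual graph. In particular so does the number of relations.
\item If $\star\in V$, all these dimensions are given by explicit formulae.
\end{enumerate}
\end{theorem}

Up to Morita equivalence this covers every non-zero special CM module. The word `special' cannot be removed, even for sums of modules of rank one (Example~\ref{nonspecial}). When $\star\notin V$ and $n\geq2$ we prove that the graph determines the dimensions, but we do not obtain a formula for them.

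The formulae in (3) do not require the resolution to be minimal, so they apply to all normal birational models.

\begin{corollary}[=\ref{partial}]
Let $Y\to\Spec R$ be any projective birational morphism with $Y$ normal, other than an isomorphism. Then $Y$ is derived equivalent to an algebra whose quiver, number of relations and Poincar\'e series of simples can be computed from the dual graph of the minimal resolution of $Y$, with the curves of $Y$ marked. These series are rational. Their poles are simple and lie among the numbers $1/(m-1)$, where $m$ runs through the multiplicities of the singular points of $Y$, including infinitely near ones.
\end{corollary}

As in \cite{GL2}, we start from the description of the simples as perverse sheaves \cite{Bridgeland,VdB}. On a singular $Y$ they are no longer resolved by line bundles, so we pull them back to a resolution, one blow-up at a time. When $\star\notin V$ there is no partial resolution to work with. There we place two singularities with the same graph in a family and show that minimal projective resolutions extend over it. This is possible because a pure rigid sheaf on the exceptional curves always has a Smith normal form (Lemma~\ref{smith}).

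In \S\ref{prelim} we fix notation and define the cycles which appear in the formulae. In \S\ref{pullbacks} we compute derived pullbacks, and in \S\ref{exts} we deduce parts (1) and (3) of Theorem~\ref{intromain}. Part (2) is completed in \S\ref{deform}, and \S\ref{examples} contains examples.

\section{Preliminaries}\label{prelim}

Let $(R,\m)$ be a complete rational surface singularity over $k$, and let $X\to\Spec R$ be a resolution, not necessarily minimal, with exceptional locus $E=\bigcup_{i\in I}E_i$. Dual graphs are labelled by self-intersection numbers. Write $Z=\sum r_iE_i$ for the fundamental cycle and $\omega=\cO(K)$ for the canonical bundle. For an effective cycle $D$ put $\omega_D=\omega(D)/\omega$ and $\chi(D)=-\frac12D\cdot(D+K)$. For an integer $n$ put $n_\pm=\max(\pm n,0)$.

We use the following facts of Artin and Lipman \cite{Artin,Lipman}. The curve $E$ is a normal crossing tree of $\mathbb P^1$s. For $D>0$ we have $H^1(\cO_D)=0$, so $\chi(D)=h^0(\cO_D)\geq1$. Further $\chi(Z)=1$ and $\m\cO_X=\cO(-Z)$. Line bundles are classified by their degrees on the $E_i$. Any set of exceptional curves can be contracted by a projective morphism $g\colon X\to Y$ to a normal surface with rational singularities. A line bundle of degree zero on the contracted curves is pulled back from $Y$, and one of non-negative degrees is \emph{$g$-generated}, meaning that $g^*g_*\mc F\to\mc F$ is surjective. Since fibres have dimension at most one, $H^1$ and $R^1g_*$ are right exact. In particular $R^1g_*$ vanishes on $g$-generated sheaves.

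Let $\mc L_i$ be the line bundle with $\mc L_i\cdot E_j=\delta_{ij}$. A minimal set of generators of $H^1(\mc L_i^{-1})$ defines a globally generated bundle
\begin{equation}\label{Mi}
0\to\cO^{r_i-1}\to\mc M_i\to\mc L_i\to0 .
\end{equation}
Put $\mc M_\star=\cO$ and $\mc T_v=\mc M_v^\vee$. For $V\subseteq I\cup\{\star\}$ set
\[
\mc T=\bigoplus_{v\in V}\mc T_v,\qquad A_V=\End_X(\mc T),\qquad \beta_n(a,b)=\dim_k\Ext^n_{A_V}(S_a,S_b),
\]
where $S_v$ is the top of the projective right module $\Hom(\mc T,\mc T_v)$. If $X$ is minimal then $M_v=H^0(\mc M_v)$, and $A_V$ is $\End_R(\bigoplus_VM_v)$ with morphisms composed from left to right; see \cite[3.6]{GL2}, and \cite[\S3]{Uehara} for arbitrary characteristic. As in \cite[3.3]{GL2}, a minimal presentation of $A_V$ as a quotient of a completed path algebra has $\beta_1(a,b)$ arrows and $\beta_2(a,b)$ relations from $a$ to $b$.

If $\rk\mc T=1$ then $A_V=R$. This is CM of multiplicity $m=-Z^2$ and embedding dimension $m+1$ \cite{Artin}, so a minimal Artinian reduction has radical square zero and
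\begin{equation}\label{rankone}
\textstyle\sum_n\beta_nt^n=(1+t)^2/(1-(m-1)t).
\end{equation}
From now on we assume that $V_0:=V\cap I$ is non-empty and that $J:=I\setminus V$ contains no $(-1)$-curve. The second condition is automatic if $X$ is minimal. Let $g\colon X\to Y$ contract the curves in $J$.

The construction \eqref{Mi} shows that $\mc T=g^*\mc T_Y$ for a bundle $\mc T_Y$ on $Y$ (cf.\ \cite[\S4.2]{IKWY}). We need the following results of Van den Bergh \cite[3.2.8, \S3.5]{VdB}. First, $\Ext^1(\mc T_u,\mc T_v)=0$ for all $u,v\in I\cup\{\star\}$. Second, the objects
\[
\Sigma_i=\cO_{E_i}(-1),\qquad\Sigma_\star=\omega_Z[1]
\]
satisfy $\RHom(\mc T,\Sigma_v)=S_v$ for $v\in V$. Third, if $\star\in V$ then $\RHom(\mc T_Y,-)$ is an equivalence $D^b(\operatorname{coh}Y)\to D^b(\operatorname{mod}A_V)$. Hence by adjunction
\begin{equation}\label{adj}
\Ext^n_{A_V}(S_a,S_b)=\Ext^n_X(\Lg\Rg\Sigma_a,\Sigma_b)\qquad\text{if }\star\in V.
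\end{equation}

The cycles which determine the quiver come from computation sequences in the sense of Laufer \cite{Laufer72}. As usual the outcome does not depend on the order of the steps, and the upward process never leaves the range $D\leq Z$.

\begin{definition}
For $0<D\leq Z$, let $D^\uparrow$ be obtained by repeatedly replacing $D$ by $D+E_j$, where $j\in J$ and $D\cdot E_j>0$, for as long as possible. For $a\in V_0$ put
\[
F_a=E_a^\uparrow,\qquad\Delta_a=\mc L_a^{-1}\otimes\cO_{F_a}.
\]
Let $G$ be obtained from $D=Z$ by repeatedly replacing $D$ by $D-E_j$, where $j\in J$ and $(K+D)\cdot E_j<0$, for as long as possible.
\end{definition}

Call a sheaf \emph{pure} if it has no non-zero subsheaf of finite length, and \emph{null} if it is killed by $\Rg$. Null sheaves are pure and supported on the contracted curves, and the $\Sigma_j$ with $j\in J$ are null.

\begin{lemma}\label{cycles}
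{\rm(i)} $\Rg\Sigma_a=g_*\Delta_a$ and $g^*g_*\Delta_a=\Delta_a$ for $a\in V_0$.\\
{\rm(ii)} $G>0$, $\chi(G)=1$ and $\Rg\omega_Z=g_*\omega_G$.\\
{\rm(iii)} Suppose that $b\in V_0$, $G\neq E_b$ and $(K+G)\cdot E_b<0$, and put $G_b=(G-E_b)^\uparrow$. Then $(K+G)\cdot E_b=-1$, $\chi(G_b)=1$ and $\Rg\omega_{G-E_b}=\Rg\omega_{G_b}$.
\end{lemma}

\begin{proof}
If $D>0$ and $\chi(D)=1$, then
\[
\chi(D+E_i)=2-D\cdot E_i,\qquad\chi(D-E_i)=2+(K+D)\cdot E_i .
\]
Thus in an upward step $D\cdot E_j=1$ and $\chi$ remains $1$. The kernel of $\cO_{D+E_j}\to\cO_D$ and the cokernel of $\omega_D\to\omega_{D+E_j}$ are then both $\Sigma_j$. In a downward step $K\cdot E_j\geq0$ forces $E_j\leq D$, and $D\neq E_j$ since $V_0\neq\emptyset$. So $(K+D)\cdot E_j=-1$, again $\chi$ remains $1$, and $\omega_D/\omega_{D-E_j}=\Sigma_j$. All statements follow, since $\mc L_a$ is pulled back from $Y$, while $\cO(-F_a)$ and $\omega(G)$ are $g$-generated.
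\end{proof}

For a sheaf $\mc Q$ supported on $E$, let $c_1(\mc Q)$ be the cycle of its lengths at the generic points. For two such sheaves, Riemann--Roch reads
\begin{equation}\label{RR}
\textstyle\sum_{n=0}^2(-1)^n\ext^n(\mc Q,\mc Q')=-c_1(\mc Q)\cdot c_1(\mc Q').
\end{equation}
It is convenient to put $E_\star:=-Z$.

\begin{lemma}\label{basic}
Let $\mc Q$ be a sheaf supported on $E$, and let $D>0$.\\
{\rm(i)} If $H^*(\mc Q)=0$, then $\Ext^n(\mc Q,\omega_D[1])$ is dual to $H^{1-n}(\mc Q(-D))$.\\
{\rm(ii)} Suppose that $b=\star$ and $H^*(\mc Q)=0$, or that $b\in I$ and $\mc Q$ is pure with $E_b$ not contained in its support. Then $\Ext^*(\mc Q,\Sigma_b)$ is concentrated in degree one, of dimension $c_1(\mc Q)\cdot E_b$. This applies whenever $\mc Q$ is null and $b\in V$.\\
{\rm(iii)} If $\mc N_0\subset\mc N_1=\mc N_0(D)$ are line bundles, $b\in I$ and $E_b\leq D$, then for $n=0,1,2$ the number $\ext^n(\mc N_1/\mc N_0,\Sigma_b)$ is respectively
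\[
(\mc N_1\cdot E_b)_-,\qquad(\mc N_1\cdot E_b)_++(\mc N_0\cdot E_b)_-,\qquad(\mc N_0\cdot E_b)_+ .
\]
\end{lemma}

\begin{proof}
(i) Apply $\Hom(\mc Q,-)$ to $0\to\omega\to\omega(D)\to\omega_D\to0$ and use Serre duality.\\
(ii) For $b=\star$ use (i), noting that $\mc Q(-Z)$ is a quotient of a sum of copies of $\mc Q$ and so has no $H^1$. For $b\in I$, both $\Hom(\mc Q,\Sigma_b)$ and $\Hom(\Sigma_b,\mc Q\otimes\omega)$ vanish by purity. Now use Serre duality and \eqref{RR}.\\
(iii) The inclusion $\mc N_0\to\mc N_1$ vanishes on $E_b$, so the long exact sequence breaks up into cohomology groups of line bundles on $\mathbb P^1$.
\end{proof}

The higher Ext groups involve the infinitely near singular points of $Y$.

\begin{definition}
For a connected subset $P\subseteq J$, let $Z_P$ be its fundamental cycle and put $m_P=-Z_P^2$. Let $\mc P$ be the smallest collection of subsets of $J$ which contains the connected components of $J$ and, together with any $P$, the connected components of $\{j\in P: Z_P\cdot E_j=0\}$.
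\end{definition}

Two members of $\mc P$ are either nested, or disjoint and not adjacent. In both cases $Z_P\cdot Z_Q=0$ if $P\neq Q$.

\begin{definition}\label{Fstar}
Working from larger to smaller $P\in\mc P$, put
\[
K_P=K-\sum_{Q\supsetneq P}W_Q,\qquad D_P=G+\sum_{Q\supsetneq P}(W_Q-Z_Q),
\]
and define $W_P$ as follows. Start with the positive part $W$ of $Z_P-D_P$, and repeatedly replace $W$ by $W+E_j$, where $j\in P$ and $(K_P-W)\cdot E_j<0$, for as long as possible. (Inductively $D_P\geq0$ and $K_P$ has non-negative degrees on $P$, so the process stops with $W_P\leq Z_P$.) Now set
\begin{gather*}
\mu_P=1+(K+G)\cdot Z_P-\chi(W_P)-K_P\cdot W_P,\\
F_\star=G+\sum_{P\in\mc P}\bigl(W_P+(\mu_P-1)Z_P\bigr),\qquad K^\dagger=K-\sum_{P\in\mc P}W_P .
\end{gather*}
\end{definition}

\section{Pullbacks from Partial Resolutions}\label{pullbacks}

Let $P$ be a connected component of $J$, contracted to $y\in Y$. By \cite{Tjurina} and \cite[\S8]{Lipman}, $g$ factors as
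\[
X\xrightarrow{g'}Y'\xrightarrow{h}Y,
\]
where $h$ is the blow-up of $y$ and $g'$ contracts $J\setminus\{j\in P:Z_P\cdot E_j<0\}$. Write $\cO_{Y'}(1)=\m_y\cO_{Y'}=\cO(-C)$, so that $g'^*C=Z_P$. Iterating, we pass from $Y$ to $X$ by one blow-up for each member of $\mc P$. The next two lemmas are local on $Y$.

\begin{lemma}\label{blowup}
Let $\mc H$ be a $g$-generated vector bundle and put $H=g_*\mc H$. Then $g'_*\mc H$ is $h$-generated, $\m_yH=g_*\mc H(-Z_P)$, and $\dim H/\m_yH=\rk\mc H+c_1(\mc H)\cdot Z_P$. Moreover the natural map $h^*H\to g'_*\mc H$ is injective on $\m_yh^*H$, giving an exact sequence
\begin{equation}\label{blowseq}
0\to g'_*\mc H(-Z_P)\to h^*H\to(H/\m_yH)\otimes_k\cO_C\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Localise at $y$. A minimal set of generators of $H$ gives $0\to\mc K\to\cO_X^\mu\to\mc H\to0$ with $H^1(\mc K)=0$. By the Leray spectral sequence $R^1g'_*\mc K=0$, and $\mc K'=g'_*\mc K$ has $H^1(\mc K')=0$. In particular
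\[
0\to\mc K'\to\cO_{Y'}^\mu\to g'_*\mc H\to0
\]
is exact. By Castelnuovo--Mumford regularity, $\mc K'(1)$ is globally generated and has no $H^1$. Twisting the sequence and taking sections gives $H^0(\mc H(-Z_P))=\m_yH$. Since $\mc H$ and $\mc H(-Z_P)$ have no $H^1$, it follows that $\mu=\chi(\mc H|_{Z_P})$, which is the stated number.

By minimality the sections of $\mc K'$ lie in $\m_y^{\oplus\mu}$. They are therefore sections of $\mc K'\cap\cO(1)^\mu$, which equals $\mc K'(1)$ because $g'_*\mc H$ is torsion-free. So the subsheaf they generate is exactly $\mc K'(1)$, and $h^*H=\cO^\mu/\mc K'(1)$. Hence $\m_yh^*H=\cO(1)^\mu/\mc K'(1)=(g'_*\mc H)(1)$, as required.
\end{proof}

\begin{lemma}\label{torsion}
For $\mc H$ as above, the torsion subsheaf of $g^*g_*\mc H$ has first Chern class $\sum_{P\in\mc P}(c_1(\mc H)\cdot Z_P)Z_P$.
\end{lemma}

\begin{proof}
Since $C$ is Cartier, \eqref{blowseq} stays exact under $g'^*$. The resulting sequence maps onto $0\to\mc H(-Z_P)\to\mc H\to\mc H|_{Z_P}\to0$. The three kernels are the torsion of $g'^*g'_*\mc H(-Z_P)$, the torsion of $g^*g_*\mc H$, and a bundle of rank $c_1(\mc H)\cdot Z_P$ on $Z_P$. As $Z_P\cdot Z_Q=0$ for $Q\neq P$, the result follows by induction on $|\mc P|$.
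\end{proof}

\begin{lemma}\label{derived}
Let $L$ be a pure sheaf on $Y$ supported on $g(E)$. Then $\Rg(g^*L)=L$, and for $q\geq1$ the sheaf $L_qg^*L$ is null with
\[
c_1(L_qg^*L)=-\sum_{P\in\mc P}(m_P-1)^{q-1}\bigl(c_1(g^*L)\cdot Z_P\bigr)Z_P .
\]
\end{lemma}

\begin{proof}
We have $\Rg\Lg L=L$, and the spectral sequence with terms $R^pg_*L_qg^*L$ has only two columns. So all its terms vanish, apart from the two in
\[
0\to R^1g_*L_1g^*L\to L\to g_*g^*L\to0 .
\]
The left hand term has finite length, and so it vanishes by purity.

For the formula, work near a singular point of $Y$ and let $\Omega^q$ be the $q$th syzygy in a free resolution of $\Omega^0=L$. For $q\geq1$ it is reflexive, as $L$ has positive depth. Hence $\mc H_q=g^*\Omega^q/\text{torsion}$ is a $g$-generated bundle with $g_*\mc H_q=\Omega^q$ (\cite[2.2]{Esnault}, \cite[\S2]{Uehara}). There are exact sequences
\[
0\to\mc H_{q+1}\to\cO^{n_q}\to g^*\Omega^q\to0\ \ (q\geq0),\qquad
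0\to L_qg^*L\to g^*\Omega^q\to\mc H_q\to0\ \ (q\geq1).
\]
Put $d_q^P=c_1(\mc H_q)\cdot Z_P$. Lemma~\ref{torsion} gives $c_1(L_qg^*L)=\sum_Pd_q^PZ_P$. The sequences then give $d_1^P=-c_1(g^*L)\cdot Z_P$ and $d^P_{q+1}=-d_q^P+m_Pd_q^P$.
\end{proof}

It remains to find the underived pullback of the simple at $\star$.

\begin{lemma}\label{star}
Let $\mc G=g^*g_*\omega_G$. Then $c_1(\mc G)=F_\star$, and $\ext^2(\mc G,\Sigma_b)=(K^\dagger\cdot E_b)_+$ for $b\in V_0$.
\end{lemma}

\begin{proof}
Consider any $g$-generated line bundles $\mc N_0\subseteq\mc N_1=\mc N_0(D)$, with $D\geq0$ a cycle. Put $\mc N_1'=\mc N_1(-Z_P)$. Let $\mc N_0'=\mc N_0(-W)$ be obtained from $\mc N_0\cap\mc N_1'$ by repeatedly twisting by $-E_j$, where $j\in P$ and the current degree on $E_j$ is negative. These twists do not change $g_*$. Writing $N_i=g_*\mc N_i$ and $N_0'=g_*\mc N_0'$, Lemma~\ref{blowup} thus gives $N_0'=N_0\cap\m_yN_1$. So $N_0/N_0'\to N_1/\m_yN_1$ is injective, and as all four line bundles are $g$-generated its cokernel has dimension
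\[
\mu=1+\mc N_1\cdot Z_P-\chi(W)-\mc N_0\cdot W .
\]
Map the right exact sequence $h^*N_0'\to h^*N_0\to(N_0/N_0')\otimes_k\cO_C\to0$ to the sequence \eqref{blowseq} for $\mc N_1$. The right hand map is injective, and the left hand map has image $g'_*\mc N_0'$, by Lemma~\ref{blowup} applied to $\mc N_0'$. The snake lemma gives
\[
0\to g'_*(\mc N_1'/\mc N_0')\to h^*g_*(\mc N_1/\mc N_0)\to\cO_C^\mu\to0,
\]
which stays exact under $g'^*$.

Start with the pair $\omega\subset\omega(G)$, which is $g$-generated since $J$ contains no $(-1)$-curve, and iterate this through all the blow-ups. When $P\in\mc P$ is reached, the pair is $\cO(K_P)\subseteq\cO(K_P+D_P)$ near the curves of $P$, so $W=W_P$ and $\mu=\mu_P$. We conclude that $\mc G$ has a subsheaf
\[
\textstyle\mc G'=\cO(K+G-\sum_PZ_P)\big/\cO(K^\dagger)
\]
such that $\mc G/\mc G'$ is filtered by the sheaves $\cO_{Z_P}^{\mu_P}$. This gives $c_1(\mc G)$. By Lemma~\ref{basic}(ii) we have $\Ext^2(\mc G,\Sigma_b)=\Ext^2(\mc G',\Sigma_b)$, and the latter is given by Lemma~\ref{basic}(iii).
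\end{proof}

\section{Ext Groups and Corollaries}\label{exts}

For $a,b\in V$ and $q\geq1$ define
\[
\theta_q(a,b)=-\sum_{P\in\mc P}(m_P-1)^{q-1}(F_a\cdot Z_P)(Z_P\cdot E_b),
\]
remembering that $E_\star=-Z$.

\begin{theorem}\label{ext}
Suppose that $\star\in V$.\\
{\rm(i)} For $a\in V_0$ and $b\in V$,
\[
\beta_1(a,b)=(\delta_{ab}+F_a\cdot E_b)_+,\qquad\beta_2(a,b)=(\delta_{ab}+F_a\cdot E_b)_-+\theta_1(a,b),
\]
and $\beta_n(a,b)=\theta_{n-1}(a,b)$ for $n\geq3$.\\
{\rm(ii)} For $b\in V_0$,
\begin{align*}
\beta_1(\star,b)&=((K+G)\cdot E_b)_-,\\
\beta_2(\star,b)&=F_\star\cdot E_b+((K+G)\cdot E_b)_-+(K^\dagger\cdot E_b)_+,\\
\beta_3(\star,b)&=(K^\dagger\cdot E_b)_++\theta_1(\star,b),
\end{align*}
and $\beta_n(\star,b)=\theta_{n-2}(\star,b)$ for $n\geq4$.\\
{\rm(iii)} Finally
\[
\beta_1(\star,\star)=(1+G\cdot Z)_+,\qquad\beta_2(\star,\star)=(1+G\cdot Z)_+-1-F_\star\cdot Z,
\]
and $\beta_n(\star,\star)=\theta_{n-2}(\star,\star)$ for $n\geq3$.
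\end{theorem}

\begin{proof}
Let $L$ be $g_*\Delta_a$ or $g_*\omega_G$. It has no global sections, so it is pure. Consider the spectral sequence
\[
E_2^{p,q}=\Ext^p(L_qg^*L,\Sigma_b)\Rightarrow\Ext^{p+q}(\Lg L,\Sigma_b).
\]
By Lemmas~\ref{derived} and \ref{basic}(ii), the rows $q\geq1$ are concentrated in the column $p=1$. Since all terms with $p\geq3$ vanish, there are no differentials, and
\begin{equation}\label{degenerate}
\ext^n(\Lg L,\Sigma_b)=\ext^n(g^*L,\Sigma_b)+c_1(L_{n-1}g^*L)\cdot E_b,
\end{equation}
the last term being present only for $n\geq2$. By \eqref{adj} and Lemma~\ref{cycles}, the left hand side is $\beta_n(a,b)$ in the first case and $\beta_{n+1}(\star,b)$ in the second. By Lemmas~\ref{derived} and \ref{star}, the last term is $\theta_{n-1}(a,b)$, respectively $\theta_{n-1}(\star,b)$. So only $\ext^n(g^*L,\Sigma_b)$ remains.

(i) Here $g^*L=\Delta_a$, which has no cohomology. Use Lemma~\ref{basic}(ii) if $b\neq a$, and Lemma~\ref{basic}(iii) if $b=a$.

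(ii) Here $g^*L=\mc G$. The map $\mc G\to\omega_G$ is surjective, and its kernel is null by Lemma~\ref{derived}. Hence
\begin{equation}\label{low}
\Ext^n(\mc G,\Sigma_b)=\Ext^n(\omega_G,\Sigma_b)\qquad\text{for }n\leq0\text{ and }b\in V.
\end{equation}
Thus $\hom(\mc G,\Sigma_b)$ is given by Lemma~\ref{basic}(iii), $\ext^2$ by Lemma~\ref{star}, and then $\ext^1$ by \eqref{RR}.

(iii) By \eqref{low} and duality, $\Ext^n(\mc G,\omega_Z)=\Ext^n(\cO_Z,\cO_G)$ for $n=0,1$. Resolve $\cO_Z$ by $\cO(-Z)\to\cO$. As $G\leq Z$, these two groups are $H^0(\cO_G)=k$ and $\Hom(\cO_G(-Z),\cO_G)$. A non-zero map $\cO_G(-Z)\to\cO_G$ has globally generated image. Since $H^0(\cO_G)=k$ it is surjective, hence an isomorphism, and so $G\cdot Z=0$. Conversely if $G\cdot Z=0$ then the globally generated line bundle $\cO_G(-Z)$ is trivial. Thus $\ext^1(\mc G,\omega_Z)=(1+G\cdot Z)_+$, and \eqref{RR} gives $\ext^2(\mc G,\omega_Z)$.
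\end{proof}

When $J=\emptyset$ we have $F_a=E_a$, $G=F_\star=Z$, $K^\dagger=K$ and $\theta_q=0$, and we recover \cite[3.2]{GL2}.

\begin{corollary}\label{partial}
Let $Y\to\Spec R$ be projective and birational, and not an isomorphism, with $Y$ normal. Let $X$ be the minimal resolution of $Y$, and let $V$ consist of $\star$ and the curves not contracted in $Y$. Then $Y$ is derived equivalent to $A_V$, whose numbers of arrows and relations are given by Theorem~\ref{ext}. Each series $\sum_n\beta_n(a,b)t^n$ is a polynomial plus a linear combination of the functions $(1-(m_P-1)t)^{-1}$, $P\in\mc P$.
\end{corollary}

\begin{proof}
The standing assumptions hold, so this is immediate from Theorem~\ref{ext}.
\end{proof}

We now remove the free summand. For the rest of this section suppose that $\star\notin V$ and $\rk\mc T>1$, so that $G\neq E_b$ for all $b\in V$. Call $b\in V$ \emph{exposed} if $(K+G)\cdot E_b<0$, and with $G_b$ as in Lemma~\ref{cycles}(iii) put
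\[
\Sigma_b'=\begin{cases}\omega_{G_b}[1]&\text{if $b$ is exposed,}\\\Sigma_b&\text{otherwise.}\end{cases}
\]
Write $\mc T^+=\cO\oplus\mc T$, $A^+=\End(\mc T^+)$ and $A=A_V=eA^+e$. A sheaf is \emph{$\mc T$-generated} if it is a quotient of a finite sum of copies of $\mc T$.

\begin{lemma}\label{corner}
For $a,b\in V$ and $n=0,1$ we have $\Ext^n_A(S_a,S_b)=\Ext^n_X(\Delta_a,\Sigma_b')$. If $\mc H$ is a $\mc T$-generated vector bundle, then the multiplicity of $S_b$ in the top of $\Hom(\mc T,\mc H)$ is
\[
\begin{cases}\rk\mc H+c_1(\mc H)\cdot G_b&\text{if $b$ is exposed,}\\h^0(\mc H^\vee\otimes\Sigma_b)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\nabla_b=\Hom_A(A^+e,S_b)$. For every $A^+$-module $N$, adjunction gives $\Hom_{A^+}(N,\nabla_b)=\Hom_A(Ne,S_b)$ and an exact sequence
\[
0\to\Ext^1_{A^+}(N,\nabla_b)\to\Ext^1_A(Ne,S_b)\to\Hom_{A^+}(N,\Ext_A^1(A^+e,S_b)).
\]
The module $\Ext_A^1(A^+e,S_b)$ is killed by $e$. Hence for $n=0,1$
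\[
\Ext^n_{A^+}(S_\star,\nabla_b)=0,\qquad\Ext^n_{A^+}(S_a,\nabla_b)=\Ext^n_A(S_a,S_b).
\]
Now $\nabla_b$ contains $S_b$, and the quotient is killed both by $e$ and by the central ideal $\m$. Since $\End(\cO)=R$, this quotient is $S_\star^d$ for some $d$. The vanishing above shows that $d=\ext^1_{A^+}(S_\star,S_b)$. By Theorem~\ref{ext}(ii) and Lemma~\ref{cycles}(iii), it follows that $\nabla_b=S_b$ if $b$ is not exposed, and that $\nabla_b$ is the unique non-split extension of $S_\star$ by $S_b$ if it is.

In the second case $0\to\omega_{G-E_b}\to\omega_G\to\Sigma_b\to0$ is exact, and $g_*\omega_G\to g_*\Sigma_b$ is non-zero because $\omega_G$ is $g$-generated. So this extension is $\RHom(\mc T^+,\omega_{G-E_b}[1])$. By Lemma~\ref{cycles}(iii), in both cases $\nabla_b=\RHom(\mc T^+,\Sigma_b')$.

Let $\mc F$ be $\Delta_a$ or $\mc H$. Then $\Ext^1(\mc T^+,\mc F)=0$, so
\[
\Ext^n_{A^+}(\Hom(\mc T^+,\mc F),\nabla_b)=\Ext^n_X(\Lg g_*\mc F,\Sigma'_b).
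\]
The cone of $\Lg g_*\mc F\to\mc F$ is killed by $\Rg$, so its cohomology sheaves are null. They lie in degrees $\leq-2$ for $\Delta_a$, and in degrees $\leq-1$ for $\mc H$. For null $\mc Q$ and $n\leq0$ we have $\Ext^n(\mc Q,\Sigma_b')=0$, by Lemma~\ref{basic}(i),(ii) and the fact that $\cO(-G_b)$ is $g$-generated. So we may replace $\Lg g_*\mc F$ by $\mc F$ for $n\leq1$, respectively $n\leq0$.

This proves the first statement, and shows that the multiplicity is $\hom(\mc H,\Sigma_b')$. If $b$ is exposed this equals $h^0(\mc H|_{G_b})$ by Serre duality, and hence $\chi(\mc H|_{G_b})$ since $H^1(\mc H)=0$.
\end{proof}

\begin{corollary}\label{quiver}
If $\star\notin V$ and $\rk\mc T>1$, then the number of arrows $a\to b$ in the quiver of $A_V$ is
\[
\begin{cases}\delta_{ab}-F_a\cdot G_b&\text{if }(K+G)\cdot E_b<0,\\(\delta_{ab}+F_a\cdot E_b)_+&\text{otherwise.}\end{cases}
\]
\end{corollary}

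\begin{proof}
By Lemma~\ref{corner} we need $\ext^1(\Delta_a,\Sigma_b')$, and $\hom(\Delta_a,\Sigma_b')=\delta_{ab}$. In the first case Lemma~\ref{basic}(i) shows that the difference of these two numbers is $\chi(\Delta_a(-G_b))=-F_a\cdot G_b$. The second case was computed in Theorem~\ref{ext}(i).
\end{proof}

Together with \eqref{rankone}, this proves parts (1) and (3) of Theorem~\ref{intromain}.

\section{The Deformation Theoretic Method}\label{deform}

Here we prove part (2) of Theorem~\ref{intromain}. The only case left is $\star\notin V$ and $\rk\mc T>1$, which we assume.

Fix $a\in V$. We first realise the syzygies of $S_a$ as vector bundles. A projective presentation of $S_a$ over $A^+$ gives a presentation of $g_*\Delta_a$. Pulling it back gives a surjection $\mc T_a\to\Delta_a$ whose kernel $\mc H_1$ is generated by $\mc T^+$. Since $\mc M_a$ is globally generated, $\cO$ is $\mc T$-generated. So $\mc H_1$ is a $\mc T$-generated bundle, and $\Hom(\mc T,\mc H_1)=\Omega^1S_a$.

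Suppose that $\mc H_n$ is a $\mc T$-generated bundle with $\Hom(\mc T,\mc H_n)=\Omega^nS_a$. A projective cover of this module gives an exact sequence of bundles
\begin{equation}\label{cover}
\textstyle0\to\mc K_n\to\bigoplus_b\mc T_b^{\beta_n(a,b)}\to\mc H_n\to0
\end{equation}
with $\Ext^1(\mc T,\mc K_n)=0$. Dualising \eqref{cover} and tensoring with $\mc K_n$ shows that $\Ext^1(\mc K_n,\mc K_n)=0$. Let $\mc H_{n+1}\subseteq\mc K_n$ be the sum of the images of all maps from $\mc T$, so that $\Hom(\mc T,\mc H_{n+1})=\Omega^{n+1}S_a$, and put $\mc Q_n=\mc K_n/\mc H_{n+1}$. Since $\Ext^1(\mc T,\mc H_{n+1})=0$ we get
\begin{equation}\label{vanish}
\Hom(\mc T,\mc Q_n)=0,\qquad\text{and hence}\qquad\Hom(\mc H_{n+1},\mc Q_n)=0 .
\end{equation}
In particular $\mc Q_n$ is pure and supported on $E$, so $\mc H_{n+1}$ is a vector bundle and the construction continues. Right exactness gives $\Ext^1(\mc K_n,\mc Q_n)=0$, and with \eqref{vanish} this gives $\Ext^1(\mc Q_n,\mc Q_n)=0$.

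Rigid sheaves on configurations of $(-2)$-curves are studied in \cite{IU,Kawatani}. We need only their local structure, which is always very simple. Call an inclusion of bundles $\mc H\subseteq\mc K$ \emph{diagonal} if there are cycles $0\leq D_1\leq\dots\leq D_r$ such that, Zariski locally, it is isomorphic to $\bigoplus_p\cO(-D_p)\subseteq\cO^r$.

\begin{lemma}\label{smith}
Let $\mc H\subseteq\mc K$ be vector bundles on $X$ whose quotient $\mc Q$ is supported on $E$ and satisfies $\Ext^1(\mc Q,\mc Q)=0$. Then the inclusion is diagonal.
\end{lemma}

\begin{proof}
Since $H^2$ vanishes on $X$, the sheaf $\mc Ext^1(\mc Q,\mc Q)$ has no global sections, and so it is pure. Let $O$ be the completed local ring at a closed point, and let $Q$ be an indecomposable summand of the completed stalk of $\mc Q$. It has a minimal presentation by a square matrix $\phi$, of size $d$ say. The module
\[
\Ext^1_O(Q,Q)=M_d(O)/(M_d(O)\phi+\phi M_d(O))
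\]
has positive depth, so the denominator is free, of rank $d^2$. Hence
\[
\Lambda=\{(\alpha,\alpha')\in M_d(O)^2:\alpha\phi=\phi\alpha'\}
\]
is an $O$-module summand of $M_d(O)^2$ of rank $d^2$. It is the endomorphism ring of the indecomposable complex $\phi$, so it is local with residue field $k$. Thus $\Lambda\otimes_Ok$ is a local subalgebra of $M_d(k)^2$ of dimension $d^2$. Its radical is nilpotent, so in suitable bases it is strictly upper triangular in both factors. Therefore $d^2\leq1+d(d-1)$, which forces $d=1$.

So the completed stalk is a sum of cyclic modules. For two summands $O/f$ and $O/f'$, the module $\Ext^1_O(O/f,O/f')=O/(f,f')$ has positive depth. Hence $(f,f')$ is principal, and one of $f,f'$ divides the other. It follows that the ideal of $p\times p$ minors of $\mc H\to\mc K$ is $\cO(-D_1-\dots-D_p)$, for cycles $0\leq D_1\leq\dots\leq D_r$. Over a local domain, a matrix all of whose ideals of minors are principal can be diagonalised: use an entry which divides all the others to clear its row and column, and repeat.
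\end{proof}

Now let $X'\to\Spec R'$ be a second resolution, with the same labelled dual graph as $X$. Primes will denote the corresponding objects on $X'$. By Grothendieck's existence theorem we may replace $X$ and $X'$ by their formal completions along the exceptional curves. Let $B$ be the semilocal ring of $k[s]$ at the points $s=0$ and $s=1$. The next lemma is a formal version of Laufer's plumbing families \cite{Laufer73}.

\begin{lemma}\label{family}
Suppose that $|I|\geq2$. There is a formal scheme $\mf X$ over $B$ with closed fibres $X$ and $X'$, which is locally isomorphic to the completion of $\mathbb A^2_B$ along one or both coordinate axes, and whose reduced subscheme is a tree of curves $\mf E_i\cong\mathbb P^1_B$, $i\in I$.
\end{lemma}

\begin{proof}
We describe $X$ by charts. On each $E_i$ choose a coordinate $x$ in which the nodes $p_{ij}=E_i\cap E_j$ are finite. Their complement $U_i$ is a smooth affine curve with trivial Picard group, so $X|_{U_i}\cong\Spf k[U_i][[y]]$.

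At the node $E_i\cap E_j$ choose local equations $\eta$ of $E_i$ and $\xi$ of $E_j$, such that $\xi$ restricts to $z=x-p_{ij}$ on $E_i$, and symmetrically for $\eta$. They identify a neighbourhood of the node, containing no other node, with an open subset $h_{ij}(\xi)h_{ji}(\eta)\neq0$ of the completion of $\mathbb A^2$ along $\xi\eta=0$. Here the $h_{ij}$ are polynomials with constant term $1$. This chart is glued to $X|_{U_i}$ by
\[
\xi=z+\sum_{l\geq1}a_ly^l,\qquad\eta=z^{n_{ij}}uy+\sum_{l\geq2}c_ly^l,
\]
where $a_l,c_l\in k[z,1/(zh_{ij})]$ and $u\in k[z,1/h_{ij}]^\times$. Viewing $y$ as a rational section of the conormal bundle shows that $\sum_jn_{ij}=E_i^2$. After multiplying $y$ by a unit on $U_i$, we may therefore assume that the integers $n_{ij}$ are the same for $X$ and $X'$.

The map $B\to k\times k$ is surjective, and it reflects units. Lift the pairs $(p_{ij},p'_{ij})$ to $B$, which gives disjoint sections of $\mathbb P^1_B$. Lift $(h_{ij},h_{ij}')$ to a polynomial with constant term $1$ which vanishes on the other sections. Lift all the coefficients $u$, $a_l$, $c_l$ arbitrarily. Finally invert the lift of $u$; this shrinks the chart without changing its closed fibres or removing its node. The same formulae now define gluing isomorphisms over $B$. Each node chart is attached to the disjoint union of the curve charts along the whole complement of its node, so there is no cocycle condition.
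\end{proof}

We record three properties of $\mf X$. Its reduced subscheme is projective over $B$, so every point specialises into a closed fibre, and surjectivity can be tested on $X$ and $X'$. Next, $\mf X$ is covered by two affine opens, obtained by deleting from each $\mf E_i$ one of two disjoint sections away from the nodes. So $H^2$ vanishes on coherent sheaves. Lastly:
\begin{itemize}
\item[($*$)] If $\mc F$ is coherent on $\mf X$ and $B$-flat, and its restrictions to $X$ and $X'$ have no $H^1$, then any pair of sections of these restrictions lifts to $\mc F$.
\end{itemize}
To see this, let $\mc I$ be the ideal of a cycle $\sum d_i\mf E_i$ which has negative degree on every curve. The finite $B$-modules $H^1(\mc F/\mc I^l\mc F)$ vanish, by right exactness and Nakayama's lemma. By Serre vanishing, the transition maps between the $H^0(\mc F/\mc I^l\mc F)$ are surjective for large $l$. Passing to the limit gives $H^1(\mc F)=0$, and ($*$) follows from the exact sequence for multiplication by $s(s-1)$.

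\begin{theorem}\label{invariance}
If $X$ and $X'$ have the same labelled dual graph, then $\beta_n(a,b)=\beta_n'(a,b)$ for all $n$ and all $a,b\in V$.
\end{theorem}

\begin{proof}
By \eqref{rankone} and Theorem~\ref{ext} we may keep the assumptions of this section. They force $|I|\geq2$, so we can choose $\mf X$ as in Lemma~\ref{family}. The divisor $x=\infty$ in the chart of $\mf E_i$ defines a line bundle restricting to $\mc L_i$ and $\mc L_i'$. Since $H^2$ vanishes, the two extension classes \eqref{Mi} lift simultaneously. This gives bundles $\w{\mc T}_v$ restricting to $\mc T_v$ and $\mc T'_v$; let $\w{\mc T}$ be their sum over $V$.

We show by induction on $n\geq1$ that $\beta_n(a,b)=\beta'_n(a,b)$ for all $b$, and that some bundle $\w{\mc H}_n$ on $\mf X$ restricts to $\mc H_n$ and $\mc H_n'$. For $n=1$ the first claim is Corollary~\ref{quiver}. For the second, the definition of $\Delta_a$ makes sense on $\mf X$ and gives a $B$-flat sheaf $\w\Delta_a$. Lift the two surjections to $\w{\mc T}_a\to\w\Delta_a$ by ($*$), and take the kernel.

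Assume both claims for $n$. By ($*$) the two surjections in \eqref{cover} lift to a surjection onto $\w{\mc H}_n$. Its kernel is a bundle $\w{\mc K}$ restricting to $\mc K_n$ and $\mc K_n'$. Again by ($*$), for large $N$ there is a map $\psi\colon\w{\mc T}^N\to\w{\mc K}$ whose restrictions have images $\mc H_{n+1}$ and $\mc H_{n+1}'$. Let $\w{\mc H}$ and $\w{\mc Q}$ be the image and cokernel of $\psi$. We argue at $s=0$, the point $s=1$ being symmetric. Write $\mc K,\mc H,\mc Q$ for $\mc K_n,\mc H_{n+1},\mc Q_n$, and let $\mf X_l$ be the reduction of $\mf X$ modulo $s^l$.

\medskip\noindent\emph{Step 1: for every $l$, the image of $\psi$ on $\mf X_l$ is a diagonal subsheaf.}
By Lemma~\ref{smith} the inclusion $\mc H\subseteq\mc K$ is diagonal, with cycles $D_p$ say, which we also regard as cycles on $\mf X$. Let $\mc A_l$ be the sheaf of rings on $\mf X_l$ consisting of matrices whose $(p,q)$ entry lies in $\cO(D_q-D_p)$ for $p>q$, and in $\cO$ otherwise. These are the matrices preserving $\bigoplus\cO(-D_p)$, so diagonal inclusions with these cycles are the same as $\mc A_l^\times$-torsors. The map $\mc A_{l+1}\to\mc A_l$ is surjective with square-zero kernel. So the obstruction to lifting a torsor lies in $H^2$ of a coherent sheaf, and it vanishes.

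Thus $\mc H\subseteq\mc K$ lifts to a diagonal inclusion $\mc H^{(l)}\subseteq\mc K^{(l)}$ on $\mf X_l$. Since $\Ext^1(\mc K,\mc K)=0$, the identity of $\mc K$ lifts to an isomorphism $\mc K^{(l)}\cong\w{\mc K}|_{\mf X_l}$. The quotient $\mc K^{(l)}/\mc H^{(l)}$ is flat over $k[s]/s^l$, hence filtered by copies of $\mc Q$. By \eqref{vanish} it receives no non-zero map from $\w{\mc T}$. So $\psi$ maps into $\mc H^{(l)}$, and onto it by Nakayama's lemma.

\medskip\noindent\emph{Step 2: $\w{\mc H}$ is a bundle restricting to $\mc H$.}
By Step 1, $\w{\mc Q}/s^l\w{\mc Q}$ is flat over $k[s]/s^l$ for all $l$. By the local criterion for flatness, $s$ is a non-zero-divisor on $\w{\mc Q}$. Hence $\w{\mc H}|_{\mf X_l}=\mc H^{(l)}$, and $\w{\mc H}$ is locally free along $X$. The same holds along $X'$, so we may take $\w{\mc H}_{n+1}=\w{\mc H}$.

\medskip\noindent\emph{Step 3: $\beta_{n+1}(a,b)=\beta_{n+1}'(a,b)$.}
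These numbers are given by Lemma~\ref{corner}. If $b$ is exposed they agree, because ranks and degrees are constant in the family. Otherwise we must compare $h^0(\mc H^\vee\otimes\Sigma_b)$ on the two fibres.

Filter $\bigoplus\cO(-D_p)|_{\mf E_b}$ by the sums over those $p$ for which the multiplicity of $E_b$ in $D_p$ is at least a given number. This filtration is preserved by $\mc A_l$. So $\mc H^{(l)}|_{\mf E_b}$ is filtered by subbundles, and is a deformation of the filtered bundle $\mc H|_{E_b}$. Let $\mc E$ be the sheaf of endomorphisms of $\mc K$ which preserve $\mc H$. Then $\mc End(\mc K)/\mc E$ embeds in $\mc Hom(\mc H,\mc Q)$, which has no sections by \eqref{vanish}. As $\Ext^1(\mc K,\mc K)=0$, it follows that $H^1(\mc E)=0$. In the diagonal form one sees that, away from the nodes, $\mc E$ surjects onto the sheaf of filtered endomorphisms of $\mc H|_{E_b}$. So this sheaf has no $H^1$ either, and every infinitesimal deformation of the filtered bundle $\mc H|_{E_b}$ is trivial.

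Consequently the finite $B$-module $H^1(\w{\mc H}^\vee\otimes\cO_{\mf E_b}(-1))$, whose formation commutes with base change, is free modulo every power of $s$. The same holds for $s-1$, so it is free. Thus $h^1$ agrees on the two closed fibres. So does the Euler characteristic, and hence so does $h^0$.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let a $(-2)$-curve $E_c$ meet a $(-3)$-curve $E_j$ and the ends of two chains, each consisting of three $(-2)$-curves. This graph is rational but does not come from a quotient singularity. The cycle $Z$ has coefficient $4$ at $E_c$, $2$ at $E_j$, and $3,2,1$ along each chain.

Take $V=\{\star,c\}$. Then $\mc P$ consists of $\{j\}$, the two chains and their middle curves. We find that $F_c=\sum_iE_i$, $G=Z-E_j$, every $W_P$ is zero, $\mu_{\{j\}}=3$ and the other $\mu_P$ are $1$. Hence $F_\star=Z+E_j$, and Theorem~\ref{ext} gives
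\[
\begin{array}{c|ccc}
&\text{arrows}&\text{relations}&\beta_n\ (n\geq3)\\\hline
c\to c&2&4&2^{n-1}+2\\
c\to\star&2&4&2^n\\
\star\to c&1&2&5\cdot2^{n-3}\\
\star\to\star&0&5&5\cdot2^{n-2}
\end{array}
\]
For $V=\{c\}$ the vertex $c$ is exposed and $G_c=G-E_c$. By Corollary~\ref{quiver}, the quiver of $\End_R(M_c)$ has $1-F_c\cdot G_c=2$ loops.
\end{example}

Finally we show that Theorem~\ref{intromain} fails for CM modules which are not special.

\begin{example}\label{nonspecial}
Let $k=\mathbb C$, and let a $(-6)$-curve $E_0$ meet six disjoint $(-2)$-curves $E_1,\dots,E_6$ in points $p_1,\dots,p_6$. This graph is rational and $Z$ is reduced. Any six distinct points occur: blow them up on a ruling of $\mathbb P^1\times\mathbb P^1$, then blow up a general point of each new curve. Put
\[
\mc N_l=\mc L_{2l-1}\otimes\mc L_{2l}\quad(l=1,2,3),\qquad\mc N_4=\mc L_0^{\otimes2},\qquad N_l=H^0(\mc N_l).
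\]
These line bundles are globally generated and satisfy $H^1(\mc N_l^\vee\otimes\omega)=0$. Indeed $\mc N_4^\vee\otimes\omega$ has non-negative degrees. For $l\leq3$ so does the subsheaf $\mc N_l^\vee\otimes\omega(-E_{2l-1}-E_{2l})$, and the quotient is $\Sigma_{2l-1}\oplus\Sigma_{2l}$. So by \cite[\S2]{Esnault} the $N_l$ are CM modules of rank one, and maps between them are the same as maps between the line bundles. Note that their classes are specified in terms of the graph alone.

In the quiver of $\End_R(R\oplus N_1\oplus\dots\oplus N_4)$, the number of arrows from $R$ to $N_4$ is the dimension of
\[
\textstyle N_4\big/\bigl(\m N_4+\sum_{l\leq3}\Hom(N_l,N_4)N_l\bigr).
\]
By Lemma~\ref{blowup}, applied to $X\to\Spec R$, we have $N_4/\m N_4=H^0(\mc N_4|_Z)=H^0(\cO_{E_0}(2))$. For $l\leq3$ every map $\mc N_l\to\mc N_4$ vanishes on $E_{2l-1}+E_{2l}$. Both $\mc N_l$ and $\mc N_4\otimes\mc N_l^\vee(-E_{2l-1}-E_{2l})$ are globally generated and trivial on $E_0$. So the $l$th summand maps onto the line spanned by the quadratic form $q_l$ with zeros $p_{2l-1}$ and $p_{2l}$, and the number of arrows is $3-\dim\langle q_1,q_2,q_3\rangle$. This is $0$ for general points, but it is $1$ when the three pairs are $\pm1$, $\pm2$ and $\pm3$.
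\end{example}

\end{document}
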